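\documentclass[12pt,reqno]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\PG}{\textup{PG}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\tr}{\textup{Tr}}
\newcommand{\PGaSp}{\textup{P}\Gamma\textup{Sp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification of the point regular groups of the Payne derived quadrangle of $W(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
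\maketitle

\begin{abstract}
Feng and Li proved that, for odd $q\ge 5$, the point regular automorphism groups of the Payne derived quadrangle of $W(q)$ fall into four explicit families up to conjugacy. We give a short and elementary proof of their theorem. Their bounds on the nilpotency class of these groups follow in a few lines.
\end{abstract}

\tableofcontents

\section{Introduction}

A \textit{generalized quadrangle} of order $(s,t)$ is a partial linear space with $s+1$ points on every line and $t+1$ lines through every point, in which a point off a line is collinear with exactly one point of that line; see \cite{FGQ}. A group of automorphisms is \textit{point regular} if it is sharply transitive on the points. The study of quadrangles with such a group goes back to Ghinelli \cite{Gh}. The main source of examples is a construction of Payne \cite{Pa}. When applied to the symplectic quadrangle $\cQ=W(q)$ and a point $P$, it produces a quadrangle $\cQ^P$ of order $(q-1,q+1)$.

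Bamberg and Giudici \cite{BG} discovered that $\cQ^P$ can have many nonisomorphic point regular groups. For $q$ odd, De Winter and K.~Thas \cite{DT} determined those contained in $\textup{PGL}(4,q)$, a result that is also credited to Chen in \cite{FL}. Feng and Li \cite{FL} then settled the general case for $q$ odd, in which field automorphisms occur. They encode a group by two functions on $\F_q^3$ and solve the functional equations imposed by the group law. Their argument occupies Sections 3--7 and 8.1 of \cite{FL}, and we know of no other proof.

In this paper we prove the theorem of Feng and Li again, with the same four families and the same conditions on the parameters. Like them, we start from the description of $\Aut(\cQ^P)$ in \cite{GJS}. Beyond that we use only Sylow's theorem and textbook properties of finite fields. No result of \cite{BG,DT,FL} is assumed, and the linear case needs no separate treatment. The ideas that we borrow are listed in Remark \ref{rem_credit}.

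Section \ref{sec_pre} fixes coordinates and states the theorem, and Section \ref{sec_field} contains three lemmas on finite fields. In Section \ref{sec_struc} we bring an arbitrary point regular group into a normal form. The four families are read off from it in Sections \ref{sec_small} and \ref{sec_large}. Section \ref{sec_nil} deals with the nilpotency class.

\section{Preliminaries}\label{sec_pre}

Throughout, $q=p^m$ with $p$ an odd prime, and $\tr$ is the trace from $\F_q$ to $\F_p$. Groups act on the right, and $[\fg,\fh]=\fg^{-1}\fh^{-1}\fg\fh$.

\subsection{Coordinates for the derived quadrangle $\cQ^P$}

Let $W(q)$ be defined by the form $x_1y_4-x_4y_1+x_2y_3-x_3y_2$ on $\F_q^4$, and let $P=\la(1,0,0,0)\ra$. The points of $\cQ^P$ are the $q^3$ points $\la(a,b,c,1)\ra$ outside $P^\perp$, which we abbreviate to $(a,b,c)$. Its lines are the totally isotropic lines that miss $P$ and the lines through $P$ that are not totally isotropic. Grundh\"ofer, Joswig and Stroppel \cite[Corollary 2.4]{GJS} proved that $\Aut(\cQ^P)=\PGaSp(4,q)_P$ for $q\ge5$.

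As in \cite{FL}, put
\[
E(a,b,c,t):=\begin{pmatrix}
1&0&0&0\\ -c&1&0&0\\ b-ct&t&1&0\\ a&b&c&1
\end{pmatrix}\in\textup{Sp}(4,q).
\]
For $\sigma\in\Aut(\F_q)$, let $\fg=(a,b,c,t;\sigma)$ be the collineation induced by $v\mapsto v^\sigma E(a,b,c,t)$. We write $c(\fg)=c$, $t(\fg)=t$, $\theta(\fg)=\sigma$, and we identify $(a,b,c,t;1)$ with $E(a,b,c,t)$. For $\fh=(x,y,z,w;\tau)$, matrix multiplication gives
\begin{equation}\label{eq_mult}
(a,b,c,t;\sigma)\,\fh=(a^\tau+x-b^\tau z+c^\tau y-c^\tau zw,\ b^\tau+y+c^\tau w,\ c^\tau+z,\ t^\tau+w;\ \sigma\tau).
\end{equation}
The first three entries on the right form the image of the point $(a,b,c)$ under $\fh$. With $D_k:=E(0,0,0,k)$, we deduce from \eqref{eq_mult} that
\begin{align}
\fh^{-1}E(a,b,c,t)\,\fh&=E(*,\,*,\,c^\tau,\,t^\tau),\label{eq_conj1}\\
\fh^{-1}E(a,b,0,t)\,\fh&=E(a^\tau-2b^\tau z+t^\tau z^2,\ b^\tau-t^\tau z,\ 0,\ t^\tau),\label{eq_conj2}\\
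D_k^{-1}(a,b,c,t;\sigma)\,D_k&=(a,\ b+kc,\ c,\ t+k-k^\sigma;\ \sigma).\label{eq_conj3}
\end{align}

The elements $(a,b,c,t;\sigma)$ with $\sigma$ of $p$-power order form a group $\Sigma$. Its order is the $p$-part of $|\PGaSp(4,q)|$, so it is a Sylow $p$-subgroup of $\PGaSp(4,q)_P$. A point regular group has order $q^3$, and so for $q\ge5$ it is conjugate to a subgroup of $\Sigma$. A subgroup of $\Sigma$ is point regular precisely when it has exactly one element $(a,b,c,*;*)$ for every triple $(a,b,c)$.

\subsection{The four families and the classification theorem}

The following are Constructions 2.6--2.9 of \cite{FL}. In each of them $m=nl$, the automorphism $g:x\mapsto x^{p^l}$ has order $n$, and
\[
S(x)=\sum_{i=0}^{m-1}s_ix^{p^i}\quad\text{with all } s_i\in\F_{p^l}.
\]
When an element $\mu_B$ is given, we set $Q(x):=-\tr(\mu_BxS(x))$.

\begin{construction}\label{C1}
Let $n=1$, and $G=\{E(a,b,c,S(c)):a,b,c\in\F_q\}$.
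\end{construction}

\begin{construction}\label{C2}
Let $n=p$, $\mu_C\in\F_{p^l}^*$, and
\[
G=\big\{(a,b,c,S(c);\,g^{\tr(\mu_Cc)}):a,b,c\in\F_q\big\}.
\]
\end{construction}

\begin{construction}\label{C3}
Let $n=p$ and $\mu_B\in\F_{p^l}^*$, with $\mu_Bs_i=(\mu_Bs_{m-i})^{p^i}$ for $0<i<m$. Let
\[
G=\big\{(a,b,c,S(c);\,g^{\frac12Q(c)+\tr(\mu_Bb)}):a,b,c\in\F_q\big\}.
\]
\end{construction}

\begin{construction}\label{C4}
Let $p=3$ and $n=9$. Let $\mu_B\in\F_{3^l}^*$, $u,\alpha\in\F_{3^{3l}}$, $t_C\in\F_q$ and $\lambda\in\F_3$ satisfy
\begin{enumerate}
\item[(i)] $\mu_C:=u-u^g\in\F_{3^l}^*$ and $\lambda_C:=\tr(\mu_Ct_C)\ne0$;
\item[(ii)] $\mu_Bs_i-(\mu_Bs_{m-i})^{3^i}=u\mu_C^{3^i}-\mu_Cu^{3^i}$ for $0<i<m$;
\item[(iii)] $\alpha^g-\alpha=\lambda_Cu+\lambda\mu_C$.
\end{enumerate}
Let $K=\{c\in\F_q:\tr(\mu_Cc)=0\}$, and let $G$ be generated by $(0,0,t_C,S(t_C);g)$ and
\[
G_K=\big\{(a,b,c,S(c);\,(g^3)^{\frac12Q(c)+\tr(\alpha c+\mu_Bb)}):a,b\in\F_q,\ c\in K\big\}.
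\]
\end{construction}

\begin{thm}[{Feng and Li \cite[Theorem 2.10]{FL}}]\label{thm_main}
Let $q\ge5$ be odd. Each $G$ in Constructions \ref{C1}--\ref{C4} is a point regular group of $\cQ^P$, and every point regular group of $\cQ^P$ is conjugate in $\Aut(\cQ^P)$ to one of these.
\end{thm}

The plan is as follows. We attach two subspaces $K$ and $L$ of $\F_q$ to the linear part of a point regular group. A cyclic group acts transitively by affine maps on each of $\F_q/K$ and $\F_q/L$, so both subspaces have codimension $0$ or $1$. The four possibilities are the four constructions. Before separating them, we conjugate the group so that $t=S(c)$ holds for all its elements. The conditions on the parameters then come from a single identity, \eqref{eq_key}.

\begin{remark}\label{rem_credit}\upshape
From \cite{FL} we take the coordinates and the plan of describing a group by its linear part and one further element. We also take the conjugations by $D_k$, which are applied there to each family at the end of the proof, and the use of symmetry and of the form $Q$ in Lemma \ref{lem_psi}. Our Lemmas \ref{lem_cyclic}, \ref{lem_extend} and \ref{lem_omega} do the work of their Lemmas 3.11, 3.9 and 3.10. The arguments that we use for the first two, namely the order of a unipotent matrix and averaging against an element of trace one, are standard. For linear groups, the content of Lemma \ref{lem_N0} is in \cite[Section 4]{DT}, where a similar fixed point argument is used in a quotient plane.

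Most of the saving comes from two changes. Lemma \ref{lem_N0} is proved for all point regular groups at the outset, before anything is known about the field automorphisms. The normalization $t=S(c)$ is made once, before any case is distinguished, so that no correction terms have to be carried through the calculations.
\end{remark}

\section{Three lemmas on the field $\F_q$}\label{sec_field}

In this section $m=nl$, where $n\ge1$ is a power of $p$, and $g:x\mapsto x^{p^l}$. Write $\tr_g$ for the trace from $\F_q$ to $\F_{p^l}$, and put $H_\mu:=\{x\in\F_q:\tr(\mu x)=0\}$ for $\mu\in\F_q$. We use the following standard facts freely; see \cite[Chapters 2 and 3]{LN}.
\begin{itemize}
\item Every additive map $\F_q\to\F_p$ is $x\mapsto\tr(\mu x)$ for a unique $\mu$. Hence $H_\mu\subseteq H_\nu$ if and only if $\nu\in\F_p\mu$. Also, $\tr(x^p)=\tr(x)$.
\item The map $\tr_g$ is onto $\F_{p^l}$, and its kernel is $\{k^g-k:k\in\F_q\}$.
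\item Every additive map $S:\F_q\to\F_q$ is uniquely of the form $S(x)=\sum_{i=0}^{m-1}s_ix^{p^i}$. Hence $S$ commutes with $g$ if and only if all $s_i$ lie in $\F_{p^l}$.
\end{itemize}

\begin{lemma}\label{lem_cyclic}
Let $V$ be a $g$-invariant $\F_p$-subspace of $\F_q$. If a cyclic $p$-group acts transitively on $\F_q/V$ by affine maps, then $V=H_\mu$ for some $\mu\in\F_{p^l}$, possibly zero.
\end{lemma}
\begin{proof}
Let $d=\dim\F_q/V$. In homogeneous coordinates, a generator acts as a unipotent matrix $Y$ of size $d+1$. If $d\ge2$, then $p^{d-1}\ge d+1$, so $Y^{p^{d-1}}-1=(Y-1)^{p^{d-1}}=0$, and there is no orbit of length $p^d$. Hence $d\le1$ and $V=H_\mu$ for some $\mu$. The $p$-element $g$ acts trivially on a group of order at most $p$. Thus $\tr(\mu x^g)=\tr(\mu x)=\tr(\mu^gx^g)$ for all $x$, and $\mu^g=\mu$.
\end{proof}

\begin{lemma}\label{lem_extend}
Let $V$ be a $g$-invariant $\F_p$-subspace of $\F_q$. An additive map $S_0:V\to\F_q$ that commutes with $g$ extends to an additive map $S:\F_q\to\F_q$ that commutes with $g$.
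\end{lemma}
\begin{proof}
Take any additive extension $S'$ and any $\xi$ with $\tr_g(\xi)=1$. The map
$S(x):=\sum_{\sigma\in\la g\ra}\big(\xi S'(x^{\sigma^{-1}})\big)^\sigma$
commutes with $g$, and it equals $\tr_g(\xi)S_0(x)=S_0(x)$ on $V$.
\end{proof}

For $\mu_B\in\F_{p^l}$ and an additive map $S$ that commutes with $g$, define
\[
\omega(x,y):=\tr\big(\mu_B(xS(y)-yS(x))\big).
\]
This is an alternating $\F_p$-bilinear form, and $\omega(x^g,y^g)=\omega(x,y)$.

\begin{lemma}\label{lem_omega}
Let $\mu_C\in\F_{p^l}^*$.
\begin{enumerate}
\item[(a)] For $u\in\F_q$, we have
\begin{equation}\label{eq_omega}
\omega(x,y)=\tr(ux)\tr(\mu_Cy)-\tr(\mu_Cx)\tr(uy)\quad\text{for all }x,y\in\F_q
\end{equation}
if and only if $\mu_Bs_i-(\mu_Bs_{m-i})^{p^i}=u\mu_C^{p^i}-\mu_Cu^{p^i}$ for $0<i<m$. In particular, the condition on the $s_i$ in Construction \ref{C3} says that $\omega=0$.
\item[(b)] If $\omega$ vanishes on $H_{\mu_C}\times H_{\mu_C}$, then \eqref{eq_omega} holds for some $u$ with $u-u^g\in\F_p\mu_C$.
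\end{enumerate}
\end{lemma}
\begin{proof}
(a) With $s_m:=s_0$, the two sides of \eqref{eq_omega} are
\[
\tr\Big(x\sum_{i=0}^{m-1}\big(\mu_Bs_i-(\mu_Bs_{m-i})^{p^i}\big)y^{p^i}\Big)\quad\text{and}\quad
\tr\Big(x\sum_{i=0}^{m-1}\big(u\mu_C^{p^i}-\mu_Cu^{p^i}\big)y^{p^i}\Big).
\]
Compare coefficients, noting that both are zero for $i=0$.

(b) Choose $e$ with $\tr(\mu_Ce)=1$, and define $u$ by $\omega(x,e)=\tr(ux)$. Expanding $\omega\big(x-\tr(\mu_Cx)e,\ y-\tr(\mu_Cy)e\big)=0$ gives \eqref{eq_omega}. For $x\in H_{\mu_C}$ we then have
\[
\tr(ux^g)=\omega(x^g,e^g)=\omega(x,e)=\tr(u^gx^g).
\]
As $H_{\mu_C}$ is $g$-invariant, it follows that $u-u^g\in\F_p\mu_C$.
\end{proof}

\section{The structure of a point regular group of $\cQ^P$}\label{sec_struc}

Let $G\le\Sigma$ be point regular, and put $n=|\theta(G)|$. Then $n$ is a power of $p$, $m=nl$ for some $l$, and $\theta(G)$ is generated by $g:x\mapsto x^{p^l}$. Define
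\begin{align*}
N&:=\{\fg\in G:\theta(\fg)=1\}, & K&:=\{c(\fg):\fg\in N\},\\
N_0&:=\{\fg\in N:c(\fg)=0\}, & L&:=\{b:E(a,b,0,0)\in G\text{ for some }a\}.
\end{align*}
By \eqref{eq_mult}--\eqref{eq_conj2}, $K$ and $L$ are $g$-invariant $\F_p$-subspaces of $\F_q$, and $c$ induces an isomorphism $N/N_0\to K$. Let $A:=\{E(a,0,0,0):a\in\F_q\}$.

\begin{lemma}\label{lem_N0}
We have $A\le G$ and $N_0=\{E(a,b,0,0):a\in\F_q,\ b\in L\}$.
\end{lemma}
\begin{proof}
We have $|N_0||K|=|N|=q^3/n$, where $|N_0|\le q^2$ by regularity and $|K|\le q$. So $|K|\ge q/n$ and $|N_0|\ge q^2/n$. For $E(a,b,0,t)\in N_0$ and $\fh\in N$ with $c(\fh)=z$, formula \eqref{eq_conj2} gives
\begin{equation}\label{eq_comm}
[E(a,b,0,t),\fh]=E(tz^2-2bz,\,-tz,\,0,\,0)\in G.
\end{equation}
If some element of $N_0$ has $t\ne0$, then $tK\subseteq L$ by \eqref{eq_comm}. If there is no such element, then $|N_0|\le q|L|$. In both cases $|L|\ge q/n$.

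By \eqref{eq_comm} with $t=0$, the subspace $\{a:E(a,0,0,0)\in G\}$ contains $bz$ for all $b\in L$ and $z\in K$. Suppose that it lies in a hyperplane $H_\nu$. Then $L$ and $K$ are orthogonal for the nondegenerate form $\tr(\nu xy)$, so $q^2/n^2\le|L||K|\le q$. This contradicts $q\ge3^n>n^2$. Hence $A\le G$.

Finally, suppose that $E(a,b,0,t)\in N_0$ with $t\ne0$. Multiplying by an element of $A$, we get $E(b^2/t,b,0,t)\in G$. By \eqref{eq_mult}, this nonidentity element fixes the point $(0,0,-b/t)$, which is impossible.
\end{proof}

\begin{lemma}\label{lem_KL}
There are $\mu_B,\mu_C\in\F_{p^l}$ such that $L=H_{\mu_B}$ and $K=H_{\mu_C}$. Moreover, $n=|\F_q:L|\cdot|\F_q:K|$, so $n\le p^2$.
\end{lemma}
\begin{proof}
An element $(x,y,z,w;\tau)$ acts on the third coordinates of points by $c\mapsto c^\tau+z$. This gives a transitive affine action of $G$ on $\F_q/K$, in which $N$ acts trivially.

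The elements of $G$ with $z=0$ form a subgroup $G_0$. It is transitive on the points $(a,b,0)$, and acts on their second coordinates by $b\mapsto b^\tau+y$. This gives a transitive affine action of $G_0$ on $\F_q/L$, in which $N_0$ acts trivially by Lemma \ref{lem_N0}.

Both $G/N$ and $G_0/N_0$ embed in $\la g\ra$, so Lemma \ref{lem_cyclic} applies to $K$ and $L$. The formula for $n$ follows from $q^3/n=|N_0||K|=q|L||K|$.
\end{proof}

If $S:\F_q\to\F_q$ is additive and commutes with $g$, then \eqref{eq_mult} shows that
\[
X_S:=\{(a,b,c,S(c);\sigma):a,b,c\in\F_q,\ \sigma\in\la g\ra\}
\]
is a group. By \eqref{eq_conj3}, it is normalized by $D_k$ for $k\in\F_{p^l}$. Also, conjugating $G$ by any $D_k$ does not change $g$, $K$ or $L$.

\begin{lemma}\label{lem_S}
There are $k\in\F_q$ and an additive map $S$ commuting with $g$ such that $D_k^{-1}GD_k\le X_S$.
\end{lemma}
\begin{proof}
The homomorphism $t:N\to\F_q$ vanishes on $N_0$ by Lemma \ref{lem_N0}. So $t(\fg)=S(c(\fg))$ on $N$ for an additive map $S:K\to\F_q$, which commutes with $g$ by \eqref{eq_conj1}. Extend $S$ to $\F_q$ by Lemma \ref{lem_extend}, and put $\delta(\fg):=t(\fg)-S(c(\fg))$ for $\fg\in G$. By \eqref{eq_mult},
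\[
\delta(\fg\fh)=\delta(\fg)^{\theta(\fh)}+\delta(\fh).
\]
Take $\fh\in G$ with $\theta(\fh)=g$. Since $\fh^n\in N$, we have $0=\delta(\fh^n)=\tr_g(\delta(\fh))$, so $\delta(\fh)=k^g-k$ for some $k$. By \eqref{eq_conj3}, conjugation by $D_k$ maps both $N$ and $\fh$ into $X_S$, and these generate $G$.
\end{proof}

From now on we may assume that $G\le X_S$. It only remains to find $\theta$ on $G$ as a function of $(a,b,c)$.

\section{Proof of Theorem \ref{thm_main} for $n\le p$}\label{sec_small}

Given $\mu_B,\mu_C\in\F_{p^l}$ and $\alpha\in\F_q$, define $\chi,\psi:X_S\to\F_p$ at $\fg=(a,b,c,S(c);\sigma)$ by
\[
\chi(\fg):=\tr(\mu_Cc),\qquad \psi(\fg):=\tfrac12Q(c)+\tr(\alpha c+\mu_Bb).
\]
The map $\chi$ is a homomorphism. For $\fh=(x,y,z,S(z);\tau)\in X_S$ we have
\begin{equation}\label{eq_key}
\psi(\fg\fh)=\psi(\fg)+\psi(\fh)+\tfrac12\,\omega(c^\tau,z)+\tr\big((\alpha-\alpha^\tau)c^\tau\big).
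\end{equation}
Indeed, the second and third entries of $\fg\fh$ are $b^\tau+y+c^\tau S(z)$ and $c^\tau+z$, and
\[
Q(c^\tau+z)=Q(c)+Q(z)-\tr\big(\mu_B(c^\tau S(z)+zS(c^\tau))\big).
\]

Let $G\le X_S$ be point regular, and take $\mu_B,\mu_C$ from Lemma \ref{lem_KL}. We are free to multiply either of them by an element of $\F_p^*$. Put $G_K:=G\cap\ker\chi$, a subgroup of index $r:=|\F_q:K|$ in $G$ that contains $N$. The next lemma holds for both values of $r$, and will be used again in Section \ref{sec_large}.

\begin{lemma}\label{lem_psi}
Suppose that $L\ne\F_q$. Then $\omega$ vanishes on $K\times K$, and $\mu_B$ and $\alpha$ can be chosen so that $\theta(\fg)=(g^r)^{\psi(\fg)}$ for all $\fg\in G_K$.
\end{lemma}
\begin{proof}
Let $\psi_0$ be the function $\psi$ for $\alpha=0$. By Lemma \ref{lem_N0} and \eqref{eq_key}, $\psi_0$ is constant on each coset $\fg N_0$. Hence there is a function $f:K\to\F_p$ with $\psi_0(\fg)=f(c(\fg))$ for $\fg\in N$, and \eqref{eq_key} becomes
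\[
f(c+z)-f(c)-f(z)=\tfrac12\,\omega(c,z),\qquad c,z\in K.
\]
One side is symmetric and the other is alternating, so both vanish. Choose $\alpha$ such that $f(c)=-\tr(\alpha c)$ on $K$. Then $\psi$ vanishes on $N$.

Since $\omega$ vanishes on $K\times K$, \eqref{eq_key} shows that $\psi_0$ is a homomorphism on $G_K$. It is therefore invariant under conjugation in $G_K$, and \eqref{eq_conj1} gives $f(c^\tau)=f(c)$ for $c\in K$ and $\tau\in\theta(G_K)$. Thus the last term of \eqref{eq_key} also vanishes on $G_K$, and $\psi$ is a homomorphism on $G_K$. It is nonzero, because $G_K$ has elements with $c=0$ and arbitrary $b$.

By Lemma \ref{lem_KL}, $|G_K:N|=n/r=p$. So $\psi$ and $\theta$ induce isomorphisms from $G_K/N$ onto $\F_p$ and $\la g^r\ra$ respectively. Hence $\theta=(g^r)^{j\psi}$ on $G_K$ for some $j\in\F_p^*$. Now replace $(\mu_B,\alpha)$ by $(j\mu_B,j\alpha)$.
\end{proof}

By Lemma \ref{lem_KL}, there are three cases with $n\le p$.
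\begin{enumerate}
\item[(1)] If $K=L=\F_q$, then $n=1$ and $G=X_S$. This is Construction \ref{C1}.
\item[(2)] If $K\ne\F_q=L$, then $n=p$, and $\chi$ is a nonzero homomorphism on $G$ that vanishes on $N$. After rescaling $\mu_C$ we have $\theta=g^\chi$ on $G$. This is Construction \ref{C2}.
\item[(3)] If $K=\F_q\ne L$, then $n=p$, and Lemma \ref{lem_psi} gives $\omega=0$ and $\theta=g^\psi$ on $G$. As $\psi$ is a homomorphism on $G$, \eqref{eq_key} with $\tau=g$ forces $\alpha\in\F_{p^l}$. Conjugation by $D_{\alpha/\mu_B}$ replaces $b$ by $b+\alpha c/\mu_B$ and preserves the other entries, so it reduces us to $\alpha=0$. By Lemma \ref{lem_omega}(a), this is Construction \ref{C3}.
\end{enumerate}

Conversely, the set $G$ in Construction \ref{C1} is the group $X_S$. In Constructions \ref{C2} and \ref{C3} it is the set on which two homomorphisms of $X_S$ agree, namely $\theta$ and $g^\chi$, or $\theta$ and $g^\psi$ with $\alpha=0$. Here $\psi$ is a homomorphism by \eqref{eq_key}, since $\omega=0$. So in each case $G$ is a group with exactly one element for each $(a,b,c)$, and it is point regular.

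\section{Proof of Theorem \ref{thm_main} for $n=p^2$}\label{sec_large}

Both directions rest on the following lemma, which also explains the role of the prime $3$.

\begin{lemma}\label{lem_h}
Let $\mu_B,\mu_C\in\F_{p^l}^*$ and $\alpha\in\F_q$. Suppose that \eqref{eq_omega} holds, with $u-u^g=\kappa\mu_C$ and $\kappa\in\F_p$. Let $\fh=(0,0,t_C,S(t_C);g)$, where $\lambda_C:=\tr(\mu_Ct_C)\ne0$, and let
\[
M:=\{\fg\in X_S:\theta(\fg)=1,\ \chi(\fg)=\psi(\fg)=0\}.
\]
\begin{enumerate}
\item[(a)] We have $\fh^{-1}M\fh=M$ if and only if $\alpha^g-\alpha=\lambda_Cu+\lambda\mu_C$ for some $\lambda\in\F_p$.
\item[(b)] In that case, $\psi(\fh^p)=\kappa$ if $p=3$, and $\psi(\fh^p)=0$ if $p>3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\fg\in M$, $c=c(\fg)$ and $\fg'=\fh^{-1}\fg\fh$. Then $\theta(\fg')=1$, $\chi(\fg')=0$ and $c(\fg')=c^g$. Applying \eqref{eq_key} to both sides of $\fg\fh=\fh\fg'$, we get
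\[
\psi(\fg')=\omega(c^g,t_C)+\tr\big((\alpha-\alpha^g)c^g\big)=\tr\big((\lambda_Cu+\alpha-\alpha^g)c^g\big).
\]
Since $\mu_B\ne0$, the element $c^g$ runs through $H_{\mu_C}$ as $\fg$ runs through $M$. This proves (a).

(b) Let $d_i:=c(\fh^i)^g=\sum_{j=1}^it_C^{g^j}$. From $\tr(ux^g)=\tr(ux)+\kappa\tr(\mu_Cx)$ we get
\[
\tr(\mu_Cd_i)=i\lambda_C,\qquad \tr(ud_i)=i\,\tr(ut_C)+\tfrac12i(i+1)\kappa\lambda_C.
\]
By \eqref{eq_key}, \eqref{eq_omega} and the equation in (a),
\[
\psi(\fh^{i+1})-\psi(\fh^i)=\psi(\fh)-\tfrac12\lambda_C\tr(ud_i)-\big(\lambda+\tfrac12\tr(ut_C)\big)\tr(\mu_Cd_i).
\]
The right side is a polynomial in $i$ of degree at most $2$, in which $i^2$ has coefficient $-\kappa\lambda_C^2/4$. Sum over $0\le i\le p-1$. In $\F_p$ we have $\sum1=\sum i=0$, while $\sum i^2$ is $0$ for $p>3$ and $-1$ for $p=3$. Since $\psi(1)=0$, and $\lambda_C^2/4=1$ when $p=3$, the claim follows.
\end{proof}

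Let $G\le X_S$ be point regular with $n=p^2$, so that $\mu_B$ and $\mu_C$ are both nonzero. Choose $\fh=(x,y,t_C,S(t_C);g)\in G$. As $G=N\la\fh\ra$ and $\chi$ vanishes on $N$ but not on $G$, we have $\lambda_C:=\tr(\mu_Ct_C)\ne0$. Hence there is $k\in\F_p\cdot\mu_C/\mu_B$ with $\tr(\mu_B(y+kt_C))=0$. After conjugating $G$ by $D_k$ we have $y\in L$. By Lemma \ref{lem_N0}, we can then multiply $\fh$ on the right by an element of $N_0$ so that $x=y=0$.

Now choose $\mu_B$ and $\alpha$ as in Lemma \ref{lem_psi}. Then
\begin{equation}\label{eq_GK}
G_K=\{\fg\in X_S:\chi(\fg)=0,\ \theta(\fg)=(g^p)^{\psi(\fg)}\},
\end{equation}
because the left side is contained in the right side and both have $q^3/p$ elements. By Lemma \ref{lem_omega}(b), the hypotheses of Lemma \ref{lem_h} hold for some $u$ and $\kappa$, and $M=N$ by \eqref{eq_GK}. Since $\fh$ normalizes $N$, Lemma \ref{lem_h}(a) gives $\alpha^g-\alpha=\lambda_Cu+\lambda\mu_C$ with $\lambda\in\F_p$. Since $\fh^p\in G_K$ and $\theta(\fh^p)=g^p$, we have $\psi(\fh^p)=1$. By Lemma \ref{lem_h}(b), $p=3$ and $\kappa=1$, that is, $\mu_C=u-u^g$. It follows that $u$ and $\alpha$ are annihilated by $(g-1)^3=g^3-1$, so they lie in $\F_{3^{3l}}$. Lemma \ref{lem_omega}(a) gives condition (ii). Thus $G=\la G_K,\fh\ra$ is as in Construction \ref{C4}.

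Conversely, take the data of Construction \ref{C4}, and let $\fh=(0,0,t_C,S(t_C);g)$. The set $G_K$ is given by \eqref{eq_GK}, and \eqref{eq_omega} holds by Lemma \ref{lem_omega}(a). As $\omega$ vanishes on $K\times K$ and $g^3$ fixes $\alpha$, \eqref{eq_key} shows that $\psi$ is a homomorphism on the subgroup $\{\fg\in\ker\chi:\theta(\fg)\in\la g^3\ra\}$. So $G_K$ is a group, and $M$ is the kernel of $\theta$ on it. By Lemma \ref{lem_h}, $\fh$ normalizes $M$ and $\psi(\fh^3)=1$. Hence $\fh^3\in G_K$, and $G_K=M\la\fh^3\ra$ is normalized by $\fh$. Therefore $G=G_K\cup G_K\fh\cup G_K\fh^2$, and $\chi$ takes the distinct values $0,\lambda_C,2\lambda_C$ on these cosets. So $|G|=q^3$. The stabilizer in $G$ of the point $(0,0,0)$ lies in $G\cap\ker\chi=G_K$, and it is trivial by the definition of $G_K$. Thus $G$ is point regular, and Theorem \ref{thm_main} is proved. \qed

\begin{remark}\upshape
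All four families are nonempty for every $l$. In the first three, take $S=0$. In the fourth, take $\xi$ with $\tr_g(\xi)=(1-g)^8(\xi)=1$ and put $u=(1-g)^7(\xi)$, so that $\mu_C=1$. Then take $\mu_B=1$, $\lambda=0$, any $t_C$ with $\tr(t_C)=1$, $\alpha=-(1-g)^6(\xi)$ and $S(y)=\frac12\big(u\tr(y)-\tr(uy)\big)$.
\end{remark}

\section{The nilpotency class}\label{sec_nil}

The bounds in \cite[Section 8.2]{FL} also follow from Section \ref{sec_struc}. We write $\gamma_i(G)$ for the terms of the lower central series.

\begin{corollary}[Feng and Li]
A group $G$ in Constructions \ref{C1}--\ref{C4} has nilpotency class at most $3n$, and at least $2n$ if $l>1$. In particular, there is no bound on the nilpotency class of a point regular group of a finite generalized quadrangle.
\end{corollary}
\begin{proof}
As operators on $\F_q$, $(g-1)^n=0$ and $(g-1)^{n-1}=\tr_g$. By \eqref{eq_conj1} and \eqref{eq_conj2}, an element $\fh\in G$ acts as $\theta(\fh)$ on each of $N/N_0\cong K$, $N_0/A\cong L$ and $A\cong\F_q$. So $3n$ successive commutations with $G$ annihilate $N$. Since $G/N$ is cyclic, $\gamma_2(G)=[N,G]$, and hence $\gamma_{3n+1}(G)=1$.

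Let $l>1$. Then $|L|\ge q/p>|\ker\tr_g|$, so there is $b\in L$ with $b_0:=\tr_g(b)\ne0$. Take $\fh\in G$ with $\theta(\fh)=g$. By \eqref{eq_conj2}, taking $n-1$ successive commutators of $E(0,b,0,0)$ with $\fh$ gives some $E(a,b_0,0,0)\in\gamma_n(G)$. Choose $(*,*,z,*;\tau)\in G$ with $\tr_g(z)\ne0$. The commutator of these two elements is $E(a^\tau-a-2b_0z,0,0,0)$. Another $n-1$ commutators with $\fh$ give $1\ne E(-2b_0\tr_g(z),0,0,0)\in\gamma_{2n}(G)$. For the last assertion, take Construction \ref{C2} with $l=2$ and $p$ large.
\end{proof}

\section{Concluding remarks}

The hypothesis $q\ge5$ was needed only to identify $\Aut(\cQ^P)$, so the argument determines the point regular subgroups of $\PGaSp(4,q)_P$ for every odd $q$. The parity of $q$ matters from the start. In characteristic $2$ the term $2bz$ in \eqref{eq_comm} disappears, and Lemma \ref{lem_cyclic} must allow codimension $2$. For the linear groups with $q$ even, and for the exponents and Thompson subgroups of the groups above, we refer to \cite{FL}.

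\end{document}
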